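\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\RM}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\LieD}{\mathcal{L}}
\newcommand{\cyc}{\mathop{\mathfrak{S}}_{XYZ}}

\newtheorem{epr}{Proposition}[section]
\newtheorem{ath}[epr]{Theorem}
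\newtheorem{elem}[epr]{Lemma}
\newtheorem{ecor}[epr]{Corollary}
\theoremstyle{definition}
\newtheorem{ede}[epr]{Definition}
\newtheorem{exe}[epr]{Example}

\title[Parallel torsion without Berger's list]{Parallel $\fg$-structures and parallel torsion without Berger's list}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A parallel $\fg$-structure is a principal bundle with parallel curvature over a Riemannian manifold, such that minus the adjoint of the curvature is a Lie algebra morphism. Cleyton, Moroianu and Semmelmann classified these structures, and with them the geometries with parallel skew-symmetric torsion of special type, by going through the Berger--Simons list of holonomy groups. We give a short proof which uses no classification result. The case analysis is replaced by one elementary identity for algebraic curvature tensors. The same identity, together with one computation used in both directions, also gives a short proof of their correspondence between geometries with parallel skew-symmetric torsion and geometries with parallel curvature.
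\end{abstract}

\subjclass[2010]{53B05, 53C25, 53C29}
\keywords{Parallel skew-symmetric torsion, parallel $\fg$-structures, holonomy, quaternion-K\"ahler structures, symmetric spaces}
\maketitle

\section{Introduction}

\subsection{Motivation}
The de Rham theorem fails for metric connections with parallel skew-symmetric torsion. Cleyton, Moroianu and Semmelmann \cite{cms} found a substitute: a manifold with such a connection fibers locally over a base $N$, and can be recovered from a principal bundle with parallel curvature over $N$. When the manifold is itself the principal bundle, they call the data on $N$ a parallel $\fg$-structure. Their paper culminates in the local classification of these structures \cite[Thm.~8.1]{cms}. Our purpose is to show that this theorem has an elementary proof.

\subsection{Examples}
There are three basic parallel $\fg$-structures. The first is the circle bundle over a K\"ahler manifold whose curvature is the K\"ahler form. The second is the Konishi bundle \cite{konishi} of a quaternion-K\"ahler manifold of positive scalar curvature. The third is the bundle $L\to L/H$ over a symmetric space of compact type. The classification says that all others are assembled from these.

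\subsection{Previous results}
The only proof of the classification known to us is the original one. Its core, \cite[Prop.~8.6]{cms}, invokes the Berger--Simons holonomy theorem and discards the Ricci-flat holonomy groups. It then treats $\mathrm{SO}(n)$, $\mathrm{U}(m)$ and $\mathrm{Sp}(q)\cdot\mathrm{Sp}(1)$ one at a time, by decomposing the space of $2$-forms in each case. Reducible bases and symmetric bases are handled by further lemmas.

The submersion of \cite{cms} has since been studied for more general splittings of the tangent bundle, see Stecker \cite{stecker} and Moroianu and Schwahn \cite{ms}. Bundles with parallel curvature over symmetric spaces had been described earlier by Guijarro, Sadun and Walschap \cite{gsw}.

The work closest to our method is that of Cleyton and Swann \cite[\S4]{cs}. They show that an algebraic curvature tensor splits along the subspaces preserved by its values, as in the proof of the de Rham theorem. Combining this with the holonomy classification, they restrict the factors that can commute with a Berger algebra in an irreducible representation. Our Lemma~\ref{key} is this classical splitting, written as a formula.

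\subsection{Overview}
The classification is stated and proved in \S\ref{class} (Theorem~\ref{main}), and depends only on \S\ref{prel} and \S\ref{para}. The idea is to look at the derivative $\nabla R$ of the Riemannian curvature of $N$. One can view $\fg$ as an algebra of skew-symmetric endomorphisms, and the values of $\nabla R$ commute with it. Lemma~\ref{key} then gives
$$[A,B^2]\circ(\nabla_ZR)_{X,Y}=0,\qquad\forall\ A,B\in\fg .$$
On an irreducible factor which is not locally symmetric, this forces the square of every element of $\fg$ to be scalar. Hence $\fg$ acts there by zero, by imaginary complex numbers or by imaginary quaternions. A second observation is that the simple ideals of $\fg$ are ideals of the holonomy algebra. This settles the reducible and the symmetric cases at once.

In \S\ref{stand} and \S\ref{corr} we reprove the two other theorems of \cite{cms}, namely the passage from parallel torsion to parallel curvature and its converse (Theorem~\ref{structure}). The constructions there are those of \cite{cms}. What we shorten is their verification, by deriving both directions from the same formulas. In \S\ref{spec} we deduce the classification of geometries with torsion of special type. No result of \cite{cms} or \cite{cs} is assumed.

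\section{Preliminaries}\label{prel}

\subsection{Conventions}
As in \cite{cms}, the theory is local. Manifolds are connected and simply connected, but need not be complete. Structure groups are connected and matter only up to local isomorphism.

On a Euclidean space $(T,g)$ with orthonormal basis $\{e_i\}$ we identify $\Lambda^2T$ with $\so(T)$, so that $g(A,X\wedge Y)=g(AX,Y)$ and $A=\frac12\sum_ie_i\wedge Ae_i$. The action of $A\in\so(T)$ on tensors as a derivation is written $A\,\cdot$\,. Our sign convention is $R_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. We put $R(X,Y,Z,W)=g(R_{X,Y}Z,W)$ and $R(X\wedge Y)=R_{X,Y}$. Thus $\Ric\,X=\sum_iR_{X,e_i}e_i$, and $R=-\id$ on the unit sphere.

\subsection{Holonomy}\label{facts}
We use the following textbook facts.
\begin{itemize}
\item The holonomy algebra $\hol$ of a connection at $x$ is spanned by the parallel translates to $x$ of the values of its curvature (Ambrose--Singer, \cite[Ch.~II, Thm.~8.1]{kn}).
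\item For the Levi-Civita connection of a manifold $N$, there are splittings $\T_xN=T_0\oplus\dots\oplus T_s$ and $\hol=\hol_1\oplus\dots\oplus\hol_s$, the first one orthogonal, such that $\hol_\alpha\subset\so(T_\alpha)$ is non-zero and irreducible for $\alpha\ge1$. Locally $N$ is the corresponding Riemannian product, and the factor tangent to $T_0$ is flat (de Rham, \cite[Ch.~IV, Thm.~5.4]{kn}).
\item An irreducible manifold with $\nabla R=0$ and $\Ric>0$ is locally a symmetric space $L/H$ of compact type, whose holonomy bundle is $L\to L/H$ up to covering. If it is K\"ahler, then it is Hermitian symmetric and the center of $H$ is one-dimensional (\cite[Ch.~XI]{kn}).
\end{itemize}

\subsection{Algebraic curvature tensors}
An algebraic curvature tensor on $T$ is a symmetric endomorphism $\rho$ of $\Lambda^2T$ satisfying the first Bianchi identity.

\begin{elem}\label{key}
If a symmetric endomorphism $S$ of $T$ commutes with all values of an algebraic curvature tensor $\rho$, then
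$$S\circ\rho_{X,Y}=\rho_{SX,Y},\qquad\forall\ X,Y\in T.$$
\end{elem}
\begin{proof}
Let $X,Y,Z,W$ be eigenvectors of $S$. The number $\rho(X,Y,Z,W)$ is zero if $Z,W$ have different eigenvalues, and by pair symmetry also if $X,Y$ do. By the Bianchi identity it is then zero if $X,Y$ lie in one eigenspace and $Z,W$ in another. So it vanishes unless the four eigenvalues agree, whence $\rho(X,Y,Z,SW)=\rho(SX,Y,Z,W)$.
\end{proof}

\section{Parallel $\fg$-structures}\label{para}

We recall the notions which enter the classification \cite[\S6, \S7]{cms}. In this section and the next, $(N,g)$ is a Riemannian manifold with Levi-Civita connection $\nabla$ and curvature $R$.

\begin{ede}\label{pgs}
Let $\fg$ be a Lie algebra with an invariant scalar product $\la\cdot,\cdot\ra$. A {\em parallel $\fg$-structure} on $N$ is a principal bundle $P\to N$ with structure algebra $\fg$, together with a connection $\gamma$, such that the curvature $R^\gamma:\Lambda^2\T N\to\ad(P)$ is parallel and the map $\psi:\ad(P)\to\so(\T N)$ defined by
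\begin{equation}\label{adj}
g(\psi(A),\omega)=-\la A,R^\gamma(\omega)\ra,\qquad\forall\ A\in\ad(P),\ \omega\in\Lambda^2\T N,
\end{equation}
preserves Lie brackets.

A {\em splitting} of the structure consists of a parallel orthogonal decomposition $\T N=D_1\oplus D_2$ and an orthogonal decomposition into ideals $\fg=\fg_1\oplus\fg_2$, such that $\psi(u\fg_k)\subset\so(D_k)$ for $u\in P$ and $k=1,2$. The structure is {\em non-degenerate} if for every splitting one of the pairs $(D_k,\fg_k)$ is $(0,0)$.
\end{ede}

Ideals of $\fg$ define parallel sub-bundles of $\ad(P)$, and $\psi$ is parallel. It is therefore enough to test the splitting condition at one point.

\begin{exe}\label{abel}
Let $N$ be a product of K\"ahler manifolds with K\"ahler forms $\Omega_\alpha$. Choose real constants $c_{i\alpha}$ for $1\le i\le m$, and local $1$-forms $\eta_i$ with $\dd\eta_i=\sum_\alpha c_{i\alpha}\Omega_\alpha$. The connection on $N\times\RM^m$ with components $\dd t_i+\eta_i$ is a parallel $\fu(1)^m$-structure.
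\end{exe}

\begin{exe}\label{can}
Let $\fk$ be a semi-simple ideal of $\hol$, and $\fk N\subset\so(\T N)$ the parallel sub-bundle which it defines. Suppose that on the sub-bundle defined by each simple ideal of $\fk$ one has $R=-\lambda\,\id$, for a constant $\lambda>0$ depending on the ideal. The Lie algebra isomorphisms from $\fk$ to the fibers of $\fk N$ form a principal bundle. Let $P_\fk$ be a component of it, with the connection induced by $\nabla$. Its adjoint bundle is $\fk N$, and its curvature is the $\fk N$-component of $R$, which is parallel. If $\psi$ is the inclusion, \eqref{adj} holds for exactly one scalar product, namely $g/\lambda$ on each simple ideal. We call this the {\em canonical $\fk$-structure}. There are two standard instances.

(i) Let $N$ be quaternion-K\"ahler with positive scalar curvature. Thus $\so(\T N)$ has a parallel sub-bundle locally spanned by anti-commuting complex structures $I,J,IJ$. In dimension $4$ the definition also requires $R$ to be scalar on this sub-bundle, i.e.\ $N$ to be Einstein and anti-self-dual. Here $\fk=\fsp(1)$ is the span of $I,J,IJ$, and $P_\fk$ is the Konishi bundle.

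(ii) Let $N=L/H$ be symmetric of compact type, and $\fk$ a semi-simple ideal of $\fh$. Up to covering, $P_\fk$ is the quotient of $L\to L/H$ by the factor of $H$ complementary to $\fk$, and $\psi$ is given by the isotropy representation.
\end{exe}

Finally, take a parallel $\fg_1$-structure and a parallel $\fg_2$-structure on $N$ such that the images of $\psi_1$ and $\psi_2$ commute. Their {\em Whitney product} is the parallel $\fg_1\oplus\fg_2$-structure given by the fiber product of the bundles and the direct sum of the connections and of the scalar products.

\section{Classification of non-degenerate parallel $\fg$-structures}\label{class}

We can now state the main result. As is implicit in \cite{cms}, we leave aside the trivial situations where $\fg=0$ or $N$ is a point.

\begin{ath}[{\cite[Thm.~8.1]{cms}}]\label{main}
A non-degenerate parallel $\fg$-structure on $N$ is locally of one of the following types.
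\begin{enumerate}
\item $N$ is quaternion-K\"ahler with positive scalar curvature, $\fg=\fsp(1)$, and the structure is that of the Konishi bundle (Example~\ref{can}~(i)).
\item $N=L/H$ is an irreducible symmetric space of compact type, $\fg$ is a semi-simple ideal of $\fh$, and the structure is the canonical one (Example~\ref{can}~(ii)).
\item $N=N_1\times\dots\times N_p\times S_1\times\dots\times S_q$, where the $N_\alpha$ are K\"ahler and the $S_\beta=L_\beta/\mathrm U(1)H_\beta$ are Hermitian symmetric of compact type, and $\fg=\fu(1)^m\oplus\fk_1\oplus\dots\oplus\fk_q$ with $\fk_\beta$ a non-zero ideal of $\fh_\beta$. The structure is the Whitney product of a $\fu(1)^m$-structure as in Example~\ref{abel} and of the pull-backs to $N$ of the canonical $\fk_\beta$-structures on the $S_\beta$.
\end{enumerate}
\end{ath}

We prepare the proof with two lemmas. The kernel of $\psi$ is a parallel bundle of ideals, so it comes from an ideal $\fg_1$ of $\fg$. Non-degeneracy, applied with $D_1=0$, gives $\fg_1=0$. We may thus identify $\ad(P)$, together with its connection, with a parallel bundle of sub-algebras of $\so(\T N)$.

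We work at an arbitrary point $x$. We write $T=\T_xN$, regard $\fg$ as a sub-algebra of $\so(T)$, and denote by $\fc$ its centralizer in $\so(T)$. Holonomy invariant subspaces, such as $\fg$ and $\fc$, are identified with the parallel sub-bundles which they define.

Computing the curvature of $\ad(P)$ from $\nabla$ and from $\gamma$ gives $[R_{X,Y},A]=[R^\gamma_{X,Y},A]$ for all $A\in\fg$. In other words,
\begin{equation}\label{cent}
R_{X,Y}-R^\gamma_{X,Y}\in\fc .
\end{equation}
Since $\fg$, $\fc$ and $R^\gamma$ are parallel, the Ambrose--Singer theorem and differentiation of \eqref{cent} yield
\begin{equation}\label{two}
\hol\subset\fg+\fc,\qquad (\nabla_ZR)_{X,Y}\in\fc .
\end{equation}

\begin{elem}\label{quat}
Let $D\subset T$ be an irreducible holonomy summand preserved by $\fg$. Then either the factor of $N$ tangent to $D$ is locally symmetric, or $\dim\fg|_D\le1$, or $\fg|_D$ is spanned by anti-commuting complex structures $I,J,IJ$.
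\end{elem}
\begin{proof}
If the factor is not locally symmetric, we can choose $x$ and $Z$ so that some value of the algebraic curvature tensor $\rho:=\nabla_ZR$ is non-zero on $D$. Let $A,B\in\fg$. By \eqref{two}, the values of $\rho$ commute with $A$ and with the symmetric endomorphism $B^2$. Lemma~\ref{key} gives
$$[A,B^2]\,\rho_{X,Y}=[A,B^2\rho_{X,Y}]=[A,\rho_{B^2X,Y}]=0 .$$
As $\rho_{X,Y}$ preserves $D$, the common kernel in $D$ of all the $[A,B^2]$ is non-zero. It is holonomy invariant because $\fg$ is, so it equals $D$. Thus on $D$ the endomorphism $B^2$ commutes with $\fg+\fc$, which contains $\hol$. Being symmetric, it is scalar on $D$.

We therefore have $B^2=-q(B)\,\id$ for $B\in\fg|_D$, where $q$ is a positive definite quadratic form. By polarization, $q$-orthogonal elements anti-commute. If $\dim\fg|_D\ge2$, choose $q$-orthonormal elements $I,J$. Then $IJ=\frac12[I,J]$ lies in $\fg|_D$. An element orthogonal to $I$, $J$ and $IJ$ anti-commutes with all three. Anti-commuting with $I$ and $J$, it also commutes with $IJ$, so it is zero.
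\end{proof}

\begin{elem}\label{ideal}
Let $\fs$ be a simple ideal of $\fg$. Then $R=-\lambda\,\id$ on $\fs$ for a constant $\lambda>0$, and $\fs$ is an ideal of one of the algebras $\hol_\alpha$. The factor of $N$ tangent to $T_\alpha$ has positive Ricci curvature.
\end{elem}
\begin{proof}
Both $g$ and $\la\cdot,\cdot\ra$ are invariant scalar products on $\fg$. Hence there is $\lambda>0$ such that $g(A,\cdot)=\lambda\la A,\cdot\ra$ on $\fg$ for all $A\in\fs$, and $\lambda$ is constant since both products are parallel. Moreover $\fs=[\fs,\fs]$ is $g$-orthogonal to $\fc$. For $A\in\fs$ and $\omega\in\Lambda^2T$, pair symmetry, \eqref{cent} and \eqref{adj} give
$$g(R(A),\omega)=g(A,R(\omega))=g(A,R^\gamma(\omega))=\lambda\la A,R^\gamma(\omega)\ra=-\lambda\, g(A,\omega).$$
So $R(A)=-\lambda A$. In particular $\fs\subset\hol$, and $\fs$ is an ideal of $\hol$ by \eqref{two}. Being simple, it lies in a single $\hol_\alpha$.

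For the last claim we shorten a computation from \cite[Prop.~8.6]{cms}. Let $\{E_a\}$ be a $\la\cdot,\cdot\ra$-orthonormal basis of $\fg$, so that $R^\gamma_{Y,X}=\sum_ag(Y,E_aX)E_a$ by \eqref{adj}. For $A\in\fs$, the Bianchi identity and \eqref{cent} give
\begin{align*}
-\lambda AX&=\tfrac12\sum_iR_{e_i,Ae_i}X=\sum_iR_{e_i,X}Ae_i\\
&=-A\,\Ric\,X+\sum_i[R^\gamma_{e_i,X},A]e_i=-A\,\Ric\,X+\sum_a[E_a,A]E_aX .
\end{align*}
Since $A$ commutes with $\sum_aE_a^2$, we have $\sum_a[E_a,A]E_a=-\frac12\sum_a[E_a,[E_a,A]]=cA$, where $2c>0$ is the Casimir eigenvalue of $\fs$. Thus $A\circ\Ric=(\lambda+c)A$. Transposing, we find that $\Ric=(\lambda+c)\,\id$ on the span of $\fs T$. This span is a non-zero holonomy invariant subspace of $T_\alpha$, so it equals $T_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\fg=\fz\oplus\fk$, where $\fz$ is the center and $\fk$ is semi-simple.

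{\bf Step 1.} We describe the action of $\fg$ on $T$. By Lemma~\ref{ideal}, $\fk=\bigoplus_\alpha\fk_\alpha$, where $\fk_\alpha$ is a semi-simple ideal of $\hol_\alpha$, possibly zero. By \eqref{two}, $\fz$ commutes with $\hol$. It therefore preserves $T_0$, and also each $T_\alpha$ with $\alpha\ge1$, which is the span of $\hol_\alpha T$.

We split $T_0$ orthogonally into $\fz$-irreducible subspaces, and from now on count these among the $T_\alpha$, with $\hol_\alpha=\fk_\alpha=0$. Then $N$ is locally a product of factors $N_\alpha$, and each $T_\alpha$ is irreducible under $\hol+\fz$. For $B,B'\in\fz$, the product $BB'$ is symmetric and commutes with $\hol+\fz$, so it is scalar on $T_\alpha$. Consequently $\fz|_{T_\alpha}$ is either zero or spanned by a parallel complex structure $J_\alpha$.

{\bf Step 2.} We identify the bundle. Locally $(P,\gamma)$ is the fiber product of two bundles with connection, with structure algebras $\fz$ and $\fk$.

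Let $\xi_1,\dots,\xi_m$ be an orthonormal basis of $\fz$. In a local trivialization, the first connection has components $\dd t_i+\eta_i$, and $\dd\eta_i=-\psi(\xi_i)$ by \eqref{adj}. By Step~1, this is a constant linear combination of the K\"ahler forms of the $J_\alpha$.

The map $u\mapsto\psi\circ u|_\fk$ sends the second bundle to the bundle $P_\fk$ of Example~\ref{can}, whose hypothesis holds by Lemma~\ref{ideal}. This map is a local isomorphism because $\ad:\fk\to\mathrm{Der}(\fk)$ is bijective, and it preserves the connections because $\psi$ is parallel. The scalar products agree, since \eqref{adj} determines them. The second bundle is thus the canonical $\fk$-structure. As $\fk N$ is the direct sum of the pull-backs of the bundles $\fk_\alpha N_\alpha$, this is the Whitney product of the pull-backs of the canonical $\fk_\alpha$-structures on the $N_\alpha$.

{\bf Step 3.} Suppose that $\fz|_{T_\alpha}=0$ for some $\alpha$. Then $(T_\alpha,\fk_\alpha)$ and $(T_\alpha^\perp,\fk_\alpha^\perp)$ form a splitting, so $T=T_\alpha$ and $\fg=\fk_\alpha$. Hence $N$ is irreducible, $\fg$ is a non-zero semi-simple ideal of $\hol$, and $\Ric>0$ by Lemma~\ref{ideal}. If $N$ is locally symmetric, we are in case (2). Otherwise $\fg$ is spanned by $I,J,IJ$ by Lemma~\ref{quat}, and $R$ is scalar on $\fg$ by Lemma~\ref{ideal}. This is case (1), including in dimension $4$.

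Suppose now that $\fz|_{T_\alpha}=\RM J_\alpha$ for every $\alpha$. Then all $N_\alpha$ are K\"ahler, and the first bundle of Step~2 is as in Example~\ref{abel}. Whenever $\fk_\alpha\ne0$, the algebra $\fg|_{T_\alpha}=\RM J_\alpha\oplus\fk_\alpha$ has dimension at least $4$. Then $N_\alpha$ is locally symmetric by Lemma~\ref{quat} and has $\Ric>0$ by Lemma~\ref{ideal}. So it is Hermitian symmetric of compact type, and $\fk_\alpha$ is an ideal of the semi-simple part of its isotropy algebra $\hol_\alpha$. Calling these factors $S_\beta$, we obtain case (3).
\end{proof}

\section{The standard decomposition}\label{stand}

The rest of the paper links Theorem~\ref{main} to connections with torsion. A {\em geometry with parallel skew-symmetric torsion} $(M,g,\tau)$ is a Riemannian manifold with a $3$-form $\tau$ such that $\nabla^\tau\tau=0$. Here $\nabla^\tau_X=\nabla^g_X+\tau_X$ and $g(\tau_XY,Z)=\tau(X,Y,Z)$. The torsion of $\nabla^\tau$ is $2\tau$, and expanding $\nabla^g=\nabla^\tau-\tau$ gives
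$$R^g_{X,Y}=R^\tau_{X,Y}+[\tau_X,\tau_Y]-2\tau_{\tau_XY}.$$
The difference $R^g-R^\tau$ is pair symmetric and $\nabla^\tau$-parallel. Hence $R^\tau$ is pair symmetric, and $\nabla^\tau_ZR^\tau=\nabla^\tau_ZR^g$ is an algebraic curvature tensor. The Bianchi identity for $R^g$ becomes
\begin{equation}\label{bia}
\cyc R^\tau(X,Y,Z,W)=4\cyc g(\tau_XY,\tau_ZW).
\end{equation}

Let $\hol$ now denote the holonomy algebra of $\nabla^\tau$. Decompose the tangent space orthogonally into irreducible summands, named $\cH_i$ or $\cV_j$ according to the rule
$$\hol\cap\so(\cH_i)\ne0,\qquad\hol\cap\so(\cV_j)=0 .$$
With $\cH=\bigoplus_i\cH_i$ and $\cV=\bigoplus_j\cV_j$, the parallel splitting $\T M=\cH\oplus\cV$ is the {\em standard decomposition} of \cite{cms}. From now on $X,Y,Z$ denote vectors in $\cH$ and $V,W$ vectors in $\cV$. The component of $\tau$ in $\Lambda^3\cH$ is written $\tau^\cH$. The next lemma collects what we need from \cite[\S3]{cms}, whose arguments we follow for (a) and (c).

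\begin{elem}\label{std}
\begin{enumerate}
\item[(a)] $\tau(\cH_i,\cH_i^\perp,\cH_i^\perp)=0$ for every $i$. In particular $\tau(X,V,W)=0$.
\item[(b)] $R^\tau_{X,V}=0$, and the curvature $R^\cV$ of the bundle $(\cV,\nabla^\tau)$ is parallel.
\item[(c)] $\tau_V\cdot\tau^\cH=0$.
\item[(d)] $\cV$ is the vertical distribution of a local Riemannian submersion $\pi:(M,g)\to(N,g^N)$ with totally geodesic fibers, and $\tau^\cH=\pi^*\sigma$ for a $3$-form $\sigma$ on $N$.
\end{enumerate}
\end{elem}
\begin{proof}
(a) The vectors $AX$, with $A$ in the ideal $\hol\cap\so(\cH_i)$, span a non-zero invariant subspace of $\cH_i$, hence all of it. Such an $A$ annihilates $\tau$ and $\cH_i^\perp$, so $\tau(AX,\cdot,\cdot)$ vanishes on $\cH_i^\perp$.

(b) The first claim follows from pair symmetry. For the second, let $\rho$ be any covariant derivative of $R^\tau$, which has values in $\hol$, and let $S$ be the orthogonal projection onto $\cV_j$. By Lemma~\ref{key}, $S\circ\rho$ has values in $\hol\cap\so(\cV_j)=0$.

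(c) By (a), $\tau_V$ preserves $\cH$ and $\cV$. For $W=V$, the left side of \eqref{bia} vanishes and the right side is $4(\tau_V\cdot\tau^\cH)(X,Y,Z)$.

(d) By (a), $\nabla^g_VW=\nabla^\tau_VW-\tau_VW$ lies in $\cV$, so $\cV$ is integrable with totally geodesic leaves. The $\cH$-component of $[V,X]$ is $\nabla^\tau_VX-2\tau_VX$. Hence $\LieD_Vt=-2\tau_V\cdot t$ for every parallel covariant tensor $t$ on $\cH$. This vanishes for $t=g|_\cH$ and for $t=\tau^\cH$, so both descend to the local leaf space $N$.
\end{proof}

The map $\pi$ is called the {\em standard submersion}.

\section{Geometries with parallel curvature}\label{corr}

By a local principal bundle with structure algebra $\fg$ we mean a submersion $P\to N$ together with a Lie algebra morphism $B\mapsto B^*$ from $\fg$ to vertical vector fields which trivializes the vertical bundle. Near each point, $P$ is isomorphic to an open subset of $N\times G$. A connection is a $\fg$-valued $1$-form $\gamma$ with $\gamma(B^*)=B$ and $\LieD_{B^*}\gamma=-[B,\gamma]$. Its curvature form is $\dd\gamma+\frac12[\gamma\wedge\gamma]$.

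\begin{ede}[{\cite[Def.~4.7]{cms}}]\label{gpc}
A {\em geometry with parallel curvature} consists of a geometry with parallel skew-symmetric torsion $(N,g^N,\sigma)$, a local principal bundle $P\to N$ with connection $\gamma$, a decomposition $\fg=\fk\oplus\fv$ of its structure algebra, and a scalar product $\la\cdot,\cdot\ra$ on $\fv$, subject to the following conditions.
\begin{enumerate}
\item[(i)] The curvature $R^\gamma$ is parallel for $\nabla^\sigma\otimes\nabla^\gamma$.
\item[(ii)] $\fk$ is a sub-algebra of compact type with $[\fk,\fv]\subset\fv$, acting faithfully and skew-symmetrically on $\fv$, and $\la[\xi,\eta]_\fv,\zeta\ra$ is a $3$-form on $\fv$.
\item[(iii)] For $u\in P$ and $\xi\in\fv$, define $R^\gamma_{u\xi}$ by $g^N(R^\gamma_{u\xi}X,Y)=\la(u^{-1}R^\gamma_{X,Y})_\fv,\xi\ra$. Then for all $\xi,\eta\in\fv$ and $X,Y\in\T N$,
$$g^N([R^\gamma_{u\xi},R^\gamma_{u\eta}]X,Y)+\la[u^{-1}R^\gamma_{X,Y},\xi]_\fv,\eta\ra=0 .$$
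\end{enumerate}
\end{ede}

\begin{ath}[{\cite[Thms.~4.8 and 5.1]{cms}}]\label{structure}
\leavevmode
\begin{enumerate}
\item[(a)] For every geometry with parallel curvature, the local leaf space $M=P/K$ of the fields $A^*$, $A\in\fk$, carries a geometry with parallel skew-symmetric torsion.
\item[(b)] Every geometry with parallel skew-symmetric torsion induces a geometry with parallel curvature on the base of its standard submersion, and is locally recovered from it by (a).
\end{enumerate}
\end{ath}

\begin{proof}
{\bf Step 1.} We make a computation which serves for both parts. Take data as in Definition~\ref{gpc}, but assume only (ii), with $\sigma$ an arbitrary $3$-form. Let $\pi:M=P/K\to N$ be the projection, and write $\gamma=\alpha+\theta$ according to $\fg=\fk\oplus\fv$. Then $\alpha$ is a connection on $P\to M$, and $(\pi_*,\theta)$ identifies $\T M$ with $\cH\oplus\cV$, where $\cH:=\pi^*\T N$ and $\cV:=P\times_K\fv$. Let $g$ be the direct sum metric.

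The bundle $\cV$ is a summand of $E:=P\times_K\fg=\pi^*\ad(P)$. Let $F:=\pi^*R^\gamma$, a section of $\Lambda^2\cH\otimes E$, and define $F_V\in\so(\cH)$ by $g(F_VX,Y)=g(F(X,Y)_\fv,V)$. We put
\begin{equation}\label{conn}
\nabla:=\pi^*\nabla^\sigma+F_\theta\quad\text{on }\cH,\qquad\qquad
\nabla:=\nabla^\alpha=\pi^*\nabla^\gamma-\ad_\theta\quad\text{on }E .
\end{equation}
This induces a metric connection on $\T M$, whose torsion is the exterior covariant derivative of $(\pi_*,\theta)$. Its $\cH$-component is $2\pi^*\sigma+F_\theta\wedge\pi_*$. By the structure equation of $\gamma$, its $\cV$-component is $\dd\theta+[\alpha\wedge\theta]=F_\fv-\frac12[\theta\wedge\theta]_\fv$. The torsion thus sends
$$(X,Y)\mapsto2\sigma_XY+F(X,Y)_\fv,\qquad(V,X)\mapsto F_VX,\qquad(V,W)\mapsto-(\ad_VW)_\fv .$$
By (ii) it is totally skew-symmetric. Hence $\nabla=\nabla^\tau$ for the $3$-form $\tau$ with components
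\begin{equation}\label{tors}
\begin{aligned}
\tau^\cH&=\pi^*\sigma,&\qquad 2\tau(X,Y,V)&=g(F(X,Y)_\fv,V),\\
\tau(X,V,W)&=0,&2\tau(V,W,W')&=-g((\ad_VW)_\fv,W').
\end{aligned}
\end{equation}
The last component comes from a $\fk$-invariant element of $\Lambda^3\fv$, so it is parallel. The tensors $\pi^*\sigma$ and $F$ are pull-backs, so their derivatives can be read off from \eqref{conn}:
\begin{align}
\nabla_X\pi^*\sigma&=\pi^*(\nabla^\sigma_X\sigma),&\nabla_XF&=\pi^*\big((\nabla^\sigma\otimes\nabla^\gamma)_XR^\gamma\big),\label{hor}\\
\nabla_V\pi^*\sigma&=F_V\cdot\pi^*\sigma,&\nabla_VF&=F_V\cdot F-\ad_V\circ F .\label{ver}
\end{align}
Here $F_V$ acts only on the factor $\Lambda^2\cH$ of $F$. In particular
\begin{equation}\label{three}
g\big((\nabla_VF)(X,Y)_\fv,W\big)=g([F_V,F_W]X,Y)-g\big((\ad_VF(X,Y))_\fv,W\big).
\end{equation}
For $V=u\xi$ and $W=u\eta$, this is the left side of the equation in (iii).

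{\bf Step 2.} We prove (a). By \eqref{hor}, $\pi^*\sigma$ and $F$ are parallel along $\cH$. By \eqref{three}, $F_\fv$ is parallel along $\cV$. Since $R^\gamma$ is parallel and $\nabla^\sigma$ has torsion $2\sigma$, the Bianchi identity $\dd^{\nabla^\gamma}R^\gamma=0$ reads $\cyc R^\gamma(\sigma_XY,Z)=0$. Pairing the $\fv$-component with $V$ gives $F_V\cdot\pi^*\sigma=0$, so $\pi^*\sigma$ is parallel along $\cV$ by \eqref{ver}. All components in \eqref{tors} are therefore parallel.

{\bf Step 3.} We prove (b). Let $\pi$, $g^N$ and $\sigma$ be given by Lemma~\ref{std}. Let $P\to M$ be the holonomy bundle of $(\cV,\nabla^\tau)$, consisting of isometries $u:\fv\to\cV_x$. Denote its structure algebra by $\fk\subset\so(\fv)$ and its connection form by $\alpha$. Let $\theta$ be the $\fv$-valued form on $P$ which represents the projection $\T M\to\cV$. We set $\fg:=\fk\oplus\fv$ and $\gamma:=\alpha+\theta$.

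As the projection onto $\cV$ is parallel, the $\fg$-valued form
$$\Phi:=\big(\dd\alpha+\tfrac12[\alpha\wedge\alpha]\big)+\big(\dd\theta+\alpha\wedge\theta\big)$$
represents the sum of $R^\cV$ and of the $\cV$-component of the torsion. By Lemma~\ref{std}~(a) and (b), $\Phi$ is parallel and $\Phi(X,V)=0$. So $\Phi=\Phi^\cH+\Phi^\cV$, with parallel summands which are $2$-forms on $\cH$ and on $\cV$ respectively. Any two points of $P$ are joined by an $\alpha$-horizontal curve, so $\Phi^\cV$ is given by a constant map $\Lambda^2\fv\to\fg$. Following \cite{cms}, which adapts a construction of Nomizu \cite{nom}, we extend the bracket of $\fk$ to a skew-symmetric bracket on $\fg$ by $[A,\xi]:=A\xi$ and $[\xi,\eta]:=-\Phi^\cV(\xi,\eta)$. Then
\begin{equation}\label{mc}
\dd\gamma+\tfrac12[\gamma\wedge\gamma]=\Phi^\cH .
\end{equation}

The form $\gamma$ maps each tangent space to a fiber of $P\to N$ isomorphically onto $\fg$. For $B\in\fg$, let $B^*$ be the field tangent to these fibers with $\gamma(B^*)=B$. It annihilates $\Phi^\cH$, so \eqref{mc} and Cartan's formula give $\LieD_{B^*}\gamma=-[B,\gamma]$. Evaluating on $C^*$ yields $[B^*,C^*]=[B,C]^*$. Hence $\fg$ is a Lie algebra, and $P\to N$ is a local principal bundle with connection $\gamma$ and curvature form $\Phi^\cH$. Condition (ii) holds because $\fk\subset\so(\fv)$ and $\la[\xi,\eta]_\fv,\zeta\ra=-2\tau(u\xi,u\eta,u\zeta)$.

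We now apply Step~1 to these data. It returns $(M,g)$, and by \eqref{tors} also $\tau$, so $\nabla$ is the given connection $\nabla^\tau$. The tensors $\pi^*\sigma=\tau^\cH$ and $F=\Phi^\cH$ are parallel for it. Thus \eqref{hor} gives $\nabla^\sigma\sigma=0$ and (i), and \eqref{three} gives (iii).
\end{proof}

\section{Geometries with torsion of special type}\label{spec}

A geometry with parallel skew-symmetric torsion is {\em of special type} if $\hol$ acts trivially on $\cV$. It is {\em indecomposable} if there is no non-trivial parallel orthogonal splitting $\T M=T_1\oplus T_2$ with $\tau\in\Lambda^3T_1\oplus\Lambda^3T_2$. The passage from Theorem~\ref{main} to these geometries follows \cite[\S6]{cms}, and we include it for completeness.

\begin{ecor}
Let $(M,g,\tau)$ be indecomposable and of special type, with $\cH\neq0$ and $\cV\ne0$. Then $M$ is locally the total space of one of the structures in Theorem~\ref{main}, with the geometry given by Theorem~\ref{structure}~(a) for $\sigma=0$ and $\fk=0$.
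\end{ecor}
\begin{proof}
In Theorem~\ref{structure}~(b) we have $\fk=0$, so $P=M$ and $\fg=\fv$. Condition (ii) says that $\la\cdot,\cdot\ra$ is invariant. Condition (iii) then says that $\psi(u\xi):=-R^\gamma_{u\xi}$ preserves brackets. It remains to check that $\sigma=0$ and that the resulting parallel $\fg$-structure is non-degenerate.

By Lemma~\ref{std}~(a), $\tau$ has components only in the spaces $\Lambda^3\cH_i$, $\Lambda^2\cH_i\otimes\cV$ and $\Lambda^3\cV$. By indecomposability, for each $i$ some $\tau_V$ is non-zero on $\cH_i$. Since $\tau_V$ commutes with $\hol$, it is a multiple of a complex structure on $\cH_i$. A complex structure acts on $3$-forms with eigenvalues among $\pm\sqrt{-1}$ and $\pm3\sqrt{-1}$, hence injectively. Lemma~\ref{std}~(c) thus gives $\tau^\cH=0$, i.e.\ $\sigma=0$.

Now consider a splitting $(D_k,\fg_k)$, $k=1,2$, as in Definition~\ref{pgs}. We have just seen that the images of the endomorphisms $\psi(V)=-2\tau_V|_\cH$ span $\cH$. So $D_k$ is spanned by the images of those with $V\in\fg_k$. The subspaces $D_k\oplus\fg_k$ of $\T_xM$ are therefore holonomy invariant, and they split $\tau$ by \eqref{tors}. By indecomposability, one of them is zero.
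\end{proof}

\end{document}
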